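\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}

\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\ko}{\mathcal{K}}
\newcommand{\ro}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\begin{document}

\title{Extension complexity of products of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension complexity $\xc(\po)$ of a convex polytope $\po$ is the least number of facets of a polytope that projects onto $\po$. It has been conjectured to be additive under cartesian products. We disprove this conjecture by showing that for every simple $d$-polytope $\po$ there is a polytope $\qo$ with $\xc(\po\times\qo)\leq\xc(\qo)+3d$. In particular, every polygon with at least ten vertices is a factor of a counterexample, and the failure of additivity is unbounded. For an arbitrary polytope $\po$ we determine, up to a factor of three, the least value of $\xc(\po\times\qo)-\xc(\qo)$. We also show that additivity fails for the direct sum.
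\end{abstract}

\section{Introduction}

A regular hexagon has six sides, and yet it is the shadow of a solid with only five faces, a suitably distorted triangular prism. In higher dimensions the saving can be far greater, and this is often used to write small linear programs. The purpose of this paper is to understand how such savings behave when we multiply polytopes.

An {\em extension} of a convex polytope $\po$ is a polytope $\ro$ together with an affine map $\pi$ such that $\pi(\ro)=\po$. The {\em extension complexity} $\xc(\po)$ is the least number of facets of an extension of $\po$. The cartesian product of two extensions is an extension of the cartesian product, and so
\begin{equation}\label{subadd}
\xc(\po\times\qo)\leq\xc(\po)+\xc(\qo).
\end{equation}
One expects equality: there seems to be no better way of describing two unrelated linear programs than writing one next to the other. Equality was conjectured by Grande, Padrol and Sanyal \cite{gps}, who verified it when one factor is a simplex. Tiwary, Weltge and Zenklusen \cite{twz} proved it when one factor is a pyramid. To our knowledge, this is the most general case known, and no example of a strict inequality has been given.

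For context, we recall an observation of Gleason and Hubard \cite{gh}. On the level of faces, the join, the cartesian product and the direct sum are one and the same product of posets; they differ only in whether the least or the greatest face of each factor is removed first. Nothing is removed for the join, and there extension complexity is additive. For the cartesian product the least faces are removed, so that the facets of one factor are never all tight at once. We shall see that this leaves room for the two factors to share inequalities. There is a parallel in order theory. The dimension of a product of posets is additive when the factors have least and greatest elements (a theorem of Baker, see \cite{bergman}), while Dong and Wang \cite{dw} recently showed that it can otherwise be far from additive.

Theorem A, which is proved in Section~\ref{sec:sharing}, disproves the conjecture.

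\begin{teoA}
Let $\po$ be a polytope of dimension $d\geq1$.
\begin{enumerate}
\item[a)] If $\po$ is simple, then there is a polytope $\qo$ such that
$$\xc(\po\times\qo)\leq\xc(\qo)+3d.$$
\item[b)] If $\po$ is simplicial, then there is a polytope $\qo$ such that
$$\xc(\po\oplus\qo)\leq\xc(\qo)+3d.$$
\item[c)] If $\po$ is a $p$-gon with $p\geq10$, then there is a polytope $\qo$ such that
$$\xc(\po\times\qo)<\xc(\po)+\xc(\qo),$$
and the two sides differ by at least $\log_2p-6$. The same is true for the direct sum.
\end{enumerate}
\end{teoA}

For example, a generic $p$-gon has extension complexity at least $\sqrt{2p}$ (see \cite{frt}), but next to a suitable $\qo$ it costs at most six inequalities. The $d$-dimensional permutahedron has extension complexity of order $d\log d$ (see \cite{goemans}), and it costs at most $3d$.

It is then natural to ask which part of the complexity of $\po$ must be paid in every product. The answer is a local one. We define the {\em local extension complexity} $\lambda(\po)$ as the least $c$ for which there is an extension $\ro$ of $\po$, with any number of facets, such that each vertex of $\po$ has a preimage lying on at most $c$ facets of $\ro$.

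\begin{teoB}
Let $\po$ be a polytope. Then,
\begin{enumerate}
\item[a)] every polytope $\qo$ satisfies $\xc(\po\times\qo)\geq\xc(\qo)+\lambda(\po)$;
\item[b)] some polytope $\qo$ satisfies $\xc(\po\times\qo)\leq\xc(\qo)+3\lambda(\po)$.
\end{enumerate}
\end{teoB}

Part $a)$ is a short count of facets, and the work lies in part $b)$. The cubes show that, in both theorems, the constant $3$ cannot be replaced by a number smaller than $2$.

Several of our tools have earlier forms. The lower bound of Section~\ref{sec:ext} is a weighted version of the rectangle covering bound \cite{yannakakis,fkpt}, close to the tropical bounds of Shitov \cite{shitovtrop}. In Section~\ref{sec:matrix} we use the cone over a square to let a quantity vary in an interval; Shitov used the corresponding $4\times4$ matrix in this way in his work on nonnegative rank \cite{shitovhard}. The idea of letting distant parts of a single polytope share variables, and correcting the error with a few private ones, appears in the work of Kwan, Sauermann and Zhao \cite{ksz}.

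\section{Extensions of polytopes}\label{sec:ext}

In this section we collect the facts about extensions that we need; more details can be found in \cite{fkpt}. All our polytopes are convex and, unless they appear as faces of other polytopes, have dimension at least one. We write $[n]=\{1,\dots,n\}$.

For each facet of a polytope $\ro$ we choose an affine function on the affine hull of $\ro$ that vanishes on the facet and is positive on the rest of $\ro$. We call these the {\em facet functions} of $\ro$. Since $\ro$ is bounded, Farkas' lemma implies that every affine function that is nonnegative on $\ro$ is a nonnegative linear combination of facet functions.

The {\em slack matrix} of $\po$ lists the values of the facet functions at the vertices. By a theorem of Yannakakis \cite{yannakakis}, $\xc(\po)$ is the least number of nonnegative matrices of rank one whose sum is the slack matrix. The slack matrix of the polar $\po^*$ is, up to scaling, the transpose of that of $\po$. Hence $\xc(\po^*)=\xc(\po)$.

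If $\ro$ is an extension of $\po$, then the preimages of the faces of $\po$ are distinct faces of $\ro$. A face of $\ro$ is determined by the set of facets containing it. Therefore a maximal chain of nonempty faces of a $d$-polytope $\po$ gives a strict chain of $d+1$ sets of facets of $\ro$, and each preimage of a vertex lies on at least $d$ facets. As $\po$ is an extension of itself, we have the following lemma.

\begin{lemma}\label{simple}
Every $d$-polytope $\po$ satisfies $\lambda(\po)\geq d$, and equality holds if $\po$ is simple.
\end{lemma}

\subsection{A colouring bound}

A {\em test} for a polytope $\qo$ is a pair $(h,p)$, where $h$ is an affine function that is nonnegative on $\qo$, and $p$ is a point of $\qo$ with $h(p)>0$. Whenever we speak of a {\em cyclic sequence} of length $k$, repetitions are allowed and indices are taken modulo $k$.

\begin{lemma}\label{colouring}
Let $r=\xc(\qo)$. The tests for $\qo$ can be coloured with at most $r$ colours so that every monochromatic cyclic sequence $(h_1,p_1),\dots,(h_k,p_k)$ satisfies
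\begin{equation}\label{cycle}
\prod_{l=1}^k h_{l+1}(p_l)\geq r^{-k}\prod_{l=1}^k h_l(p_l).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi:\ro\to\qo$ be an extension with facet functions $\ell_1,\dots,\ell_r$. For each $p\in\qo$ fix a preimage $\tilde p\in\ro$, and for each $h$ fix coefficients $\beta_i(h)\geq0$ with $h\circ\pi=\sum_i\beta_i(h)\ell_i$. Then $h(p)=\sum_i\beta_i(h)\ell_i(\tilde p)$ for all $h$ and $p$. Give the test $(h,p)$ a colour $i$ for which $\beta_i(h)\ell_i(\tilde p)\geq h(p)/r$. If all the tests of a cyclic sequence have colour $i$, then
$$\prod_l h_{l+1}(p_l)\geq\prod_l\beta_i(h_{l+1})\ell_i(\tilde p_l)=\prod_l\beta_i(h_l)\ell_i(\tilde p_l)\geq r^{-k}\prod_l h_l(p_l),$$
as required.
\end{proof}

This suggests the following definition. Let $V$ be a finite set, let $A=(A_{uv})_{u,v\in V}$ be a nonnegative matrix with all diagonal entries equal to $1$, and let $N\geq1$. A colouring of $V$ is {\em $N$-admissible} if every monochromatic cyclic sequence $u_1,\dots,u_k$ satisfies
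$$A_{u_1u_2}A_{u_2u_3}\cdots A_{u_ku_1}\geq N^{-k}.$$
The colouring in which all colours are different is $N$-admissible. We denote by $\chi_N(A)$ the least number of colours of an $N$-admissible colouring.

\section{Products of polytopes}\label{sec:products}

We now compare the three products, identifying each polytope with its poset of faces. Let $*$ denote the product of posets, with the componentwise order. As in \cite{gh}, the join $\po\Join\qo$ is the poset $\po*\qo$, while
\begin{equation}\label{faces}
(\po\times\qo)\setminus\{\emptyset\}=(\po\setminus\{\emptyset\})*(\qo\setminus\{\emptyset\}).
\end{equation}
The direct sum is described in the same way, with the greatest faces removed in place of the least ones.

\subsection{Join product}

The vertices of $\po\Join\qo$ are the pairs $(x,\emptyset)$ and $(\emptyset,y)$, where $x$ and $y$ are vertices of the factors. Its facets are the pairs $(F,\qo)$ and $(\po,G)$, where $F$ and $G$ are facets of the factors. The vertex $(\emptyset,y)$ lies on all the facets $(F,\qo)$, and $(x,\emptyset)$ lies on all the facets $(\po,G)$. Thus the slack matrix of the join is block diagonal, and its blocks are the slack matrices of $\po$ and $\qo$. A nonnegative summand of rank one cannot meet both blocks, and we recover the well-known equality
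$$\xc(\po\Join\qo)=\xc(\po)+\xc(\qo).$$

\subsection{Cartesian product and direct sum}

The argument above rests on the faces $(x,\emptyset)$ and $(\emptyset,y)$, which are missing from (\ref{faces}). In the cartesian product, the smallest faces with second entry $\qo$ are the faces $(x,\qo)$, with $x$ a vertex of $\po$. They give part $a)$ of Theorem B.

\begin{prop}\label{lower}
For all polytopes $\po$ and $\qo$ we have $\xc(\po\times\qo)\geq\xc(\qo)+\lambda(\po)$.
\end{prop}

\begin{proof}
Let $\ro$ be an extension of $\po\times\qo$ with $r=\xc(\po\times\qo)$ facets. Given a vertex $x$ of $\po$, let $\ro_x$ be the preimage of the face $(x,\qo)$, and let $c_x$ be the number of facets of $\ro$ that contain $\ro_x$. Inside its affine hull, $\ro_x$ is defined by the other $r-c_x$ facet inequalities. It is an extension of $\qo$, and so $c_x\leq r-\xc(\qo)$.

Now $\ro$ is also an extension of $\po$, and a relative interior point of $\ro_x$ is a preimage of $x$ that lies on exactly $c_x$ facets. Hence $\lambda(\po)\leq r-\xc(\qo)$.
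\end{proof}

When forming a direct sum we assume, as usual, that each factor is full-dimensional and has the origin in its interior. Then $\po\oplus\qo=(\po^*\times\qo^*)^*$, and therefore
\begin{equation}\label{dual}
\xc(\po\oplus\qo)=\xc(\po^*\times\qo^*).
\end{equation}
For this reason we deal only with cartesian products in the next sections.

\section{The polytope of a matrix}\label{sec:matrix}

To compare $\xc(\po\times\qo)$ with $\xc(\qo)$ we need polytopes $\qo$ whose extensions are flexible, but for which we can still prove a very precise lower bound. In this section we build one such polytope from each matrix.

Throughout the section, $V$ is a set with $t\geq1$ elements, and $A=(A_{uv})_{u,v\in V}$ is a nonnegative matrix with all diagonal entries equal to $1$. We put
\begin{equation}\label{N}
N=4t\cdot2^{t5^t},
\end{equation}
and we fix a number $T>N^2\max_{u,v}A_{uv}^2$. It will be important that $N$ depends only on the size of $A$, and not on its entries.

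\subsection{A convex hull of cartesian products}

Let $w_1,w_2,w_3$ be the standard basis of $\R^3$, and let $w_4=w_1-w_2+w_3$. These four vectors generate the cone over a square. Consider the linear functions
$$\rho_1(\xi)=\xi_1+\xi_2,\qquad\rho_2(\xi)=\xi_2+\xi_3,\qquad\rho_3(\xi)=\xi_3,\qquad\rho_4(\xi)=\xi_1.$$
With subscripts modulo $4$, we have
\begin{equation}\label{square}
\rho_k(w_l)=\left\{\begin{array}{ll}1&\mbox{if }l\in\{k,k+1\};\\0&\mbox{otherwise.}\end{array}\right.
\end{equation}
In particular $\rho_k(w_1+w_3)=1$ for every $k$. For $u,v\in V$ we define the $3$-polytopes
\begin{eqnarray*}
\ko_{uu}&=&\conv\{0,Tw_1,Tw_2,Tw_3,w_4\},\\
\ko_{uv}&=&A_{uv}(w_1+w_3)+\conv\{0,w_1,w_2,w_3\}\qquad(v\neq u).
\end{eqnarray*}
A point of $(\R^3)^V$ is written as $q=(q_v)_{v\in V}$. In this space, let
$$\Pi_u=\prod_{v\in V}\ko_{uv}\qquad\mbox{and}\qquad\ko_A=\conv\bigcup_{u\in V}\Pi_u.$$
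Finally, let $E=V\times[4]$, and for $e=(v,k)\in E$ let $\rho_e(q)=\rho_k(q_v)$.

\begin{lemma}\label{facets}
The polytope $\ko_A$ has dimension $3t$, and each $\rho_e$ is a facet function of it.
\end{lemma}

\begin{proof}
Each $\Pi_u$ has dimension $3t$. Let $e=(v,k)$. By (\ref{square}), $\rho_e$ is nonnegative on every $\Pi_u$, and hence on $\ko_A$. The function $\rho_k$ vanishes at $0$, $w_{k+2}$ and $w_{k+3}$, so it vanishes on a triangle contained in $\ko_{vv}$. Thus $\rho_e$ vanishes on a subset of $\Pi_v$ of dimension $3t-1$.
\end{proof}

The flexibility that we need comes from the relation $w_1+w_3=w_2+w_4$. It allows us to change the coefficient of $w_4$ without moving the point.

\begin{lemma}\label{tolerance}
Let $q$ be a vertex of $\Pi_u$. Put $\theta=1$ if $q_u=w_4$, and $\theta=0$ otherwise. Let $(Z_v)_{v\in V}$ be real numbers with $Z_u=\theta$ and $0\leq Z_v\leq A_{uv}$ for all $v\neq u$. Then, for every $v\in V$, the three coordinates of $q_v-Z_vw_4$ are nonnegative.
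\end{lemma}

\begin{proof}
Since $q_u$ is a vertex of $\ko_{uu}$, the vector $q_u-\theta w_4$ is one of $0,Tw_1,Tw_2,Tw_3$. For $v\neq u$ we have, coordinatewise,
$$q_v-Z_vw_4\geq A_{uv}(w_1+w_3)-Z_vw_4=(A_{uv}-Z_v,\ Z_v,\ A_{uv}-Z_v)\geq0,$$
and the lemma follows.
\end{proof}

\subsection{Wedges over the remaining facets}

Let $f_1,\dots,f_s$ be the facet functions of the facets of $\ko_A$ that are not defined by any $\rho_e$. We know little about them, but we can fix their cost by taking repeated wedges (in the sense of \cite{kw}) over each one. That is, we let $\qo_A$ be the set of all $(q,y)\in(\R^3)^V\times\R^{[s]\times E}$ such that
\begin{equation}\label{QA}
\rho_e(q)\geq0,\qquad y_{m,e}\geq0,\qquad\sum_{e'\in E}y_{m,e'}=f_m(q)\qquad(e\in E,\ m\in[s]).
\end{equation}
These conditions imply that $q\in\ko_A$, and so $\qo_A$ is a polytope.

Note that $\ko_A$ has at most $t5^t$ vertices, and hence at most $2^{t5^t}$ facets. Thus $s+1\leq2^{t5^t}$. As there are $4t(s+1)$ inequalities in (\ref{QA}), it follows that $\xc(\qo_A)\leq N$.

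\begin{prop}\label{QAlower}
We have $\xc(\qo_A)\geq4ts+3t+\chi_N(A)$.
\end{prop}

\begin{proof}
Given $q\in\ko_A$ and a map $\sigma:[s]\to E$, let $[q,\sigma]$ be the point $(q,y)\in\qo_A$ with $y_{m,e}=f_m(q)$ if $e=\sigma(m)$, and $y_{m,e}=0$ otherwise. For $e=(u,k)$ write $e^+=(u,k+1)$, with $k+1$ taken modulo $4$. We shall use two families of tests.

For $e=(u,k)\in E$, let $p^e\in\Pi_u$ be given by $p^e_v=A_{uv}(w_1+w_3)$ for $v\neq u$, and by $p^e_u=Tw_k$ if $k\neq4$ and $p^e_u=w_4$ if $k=4$. Let $\sigma_e$ be the constant map with value $e$, and define
$$\Phi_e=\big(\rho_e,\ [p^e,\sigma_e]\big).$$
Here $\rho_e(p^e)$ equals $T$ if $k\neq4$, and $1$ if $k=4$. Moreover,
\begin{equation}\label{cross}
\rho_{(v,l)}(p^{(u,k)})=A_{uv}\qquad\mbox{whenever }v\neq u.
\end{equation}

For $m\in[s]$ and $e\in E$, the functions $\rho_e$ and $f_m$ define different facets of $\ko_A$, by Lemma~\ref{facets}. Hence there is a point $q^{m,e}\in\ko_A$ with $\rho_e(q^{m,e})=0<f_m(q^{m,e})$. Let $\sigma_{m,e}$ send $m$ to $e$ and every other element of $[s]$ to $e^+$, and define
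$$\Psi_{m,e}=\big(y_{m,e},\ [q^{m,e},\sigma_{m,e}]\big).$$

Colour these tests as in Lemma~\ref{colouring}, with at most $r=\xc(\qo_A)\leq N$ colours. By (\ref{cycle}) for sequences of length two, two tests have different colours whenever the function of one vanishes at the point of the other. We claim that each of the following pairs receives two different colours.
\begin{itemize}
\item $\Psi_{m,e}$ and $\Psi_{m,e'}$, with $e\neq e'$. Here $y_{m,e'}$ vanishes at the point of $\Psi_{m,e}$.
\item $\Psi_{m,e}$ and $\Psi_{m',e'}$, with $m\neq m'$. If neither function vanished at the other point, we would have $e'=e^+$ and $e=(e')^+$, which is impossible.
\item $\Psi_{m,e}$ and $\Phi_{e'}$. If $e'=e$, then $\rho_{e'}$ vanishes at $q^{m,e}$. Otherwise $y_{m,e}$ vanishes at the point of $\Phi_{e'}$.
\item $\Phi_{(u,k)}$ and $\Phi_{(u,l)}$, with $k\neq l$. By (\ref{square}), one of $\rho_k(w_l)$ and $\rho_l(w_k)$ is zero.
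\item $\Phi_{(u,k)}$ and $\Phi_{(v,l)}$, with $u\neq v$ and $k\neq4$. If they had the same colour, (\ref{cycle}) and (\ref{cross}) would give $A_{uv}A_{vu}\geq T/N^2$, contrary to the choice of $T$.
\end{itemize}

Thus each of the $4ts$ tests $\Psi_{m,e}$, and each of the $3t$ tests $\Phi_{(u,k)}$ with $k\neq4$, has a colour that appears on no other test of the two families. The remaining tests $\Phi_{(u,4)}$ give a colouring of $V$ with at most $r-4ts-3t$ colours. We have $\rho_{(v,4)}(p^{(u,4)})=A_{uv}$ for all $u,v\in V$, including $u=v$. By (\ref{cycle}), this colouring of $V$ is $N$-admissible, and the proposition follows.
\end{proof}

\section{A matrix with three layers}\label{sec:layers}

We now choose the matrix $A$. It depends on integers $n>c\geq1$ and on a number $M\geq1$.

The idea is to split each of $n$ facet functions into three nonnegative summands, which form three layers of $n$ variables. Over a vertex of $\ko_A$, one layer will serve $\qo_A$, the next will carry what is left of the facet functions, and the last will vanish. Since $c$ of the facet functions may be zero, the first layer has to do its job with any $c$ of its variables switched off. We shall show that it nevertheless accounts for $n-c$ colours.

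We use the product form of the pigeonhole principle: given $n$, $k$ and $C$, there is an $L$ such that every colouring of $[L]^n$ with $C$ colours is constant on a set $S_1\times\dots\times S_n$ with $|S_i|=k$ for all $i$. This follows by induction on $n$. Indeed, if $L'$ works for $n-1$ and $L\geq L'$ is large enough, then $k$ values of the last coordinate induce the same colouring of $[L']^{n-1}$.

Let $\mathcal B$ be the set of subsets of $[n]$ with $c+1$ elements, and take $L$ as above for $k=n$ and $C=n^{|\mathcal B|}$. Put
$$V=\Z_3\times[L]^n\times\mathcal B.$$
The first entry of an element of $V$ is its {\em layer}. Let $t=|V|$, let $N$ be as in (\ref{N}), and let $\tau=N+1$. For $u=(j,a,B)$ and $v=(j',a',B')$ we define
\begin{equation}\label{A}
A_{uv}=\left\{\begin{array}{ll}
\max_{i\in B}\tau^{a'_i-a_i}&\mbox{if }j'=j;\\[2pt]
\tau^LM&\mbox{if }j'=j+1;\\[2pt]
0&\mbox{if }j'=j+2.
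\end{array}\right.
\end{equation}
Observe that $A_{uu}=1$ for every $u$.

\begin{prop}\label{chi}
The matrix in (\ref{A}) satisfies $\chi_N(A)\geq3(n-c)$.
\end{prop}

\begin{proof}
Consider an $N$-admissible colouring of $V$. If $u$ and $v$ lie in different layers, then $A_{uv}A_{vu}=0$, so they have different colours. It is therefore enough to show that each layer uses at least $n-c$ colours.

Suppose that layer $j$ uses at most $n-c-1$ colours. Assign to each $a\in[L]^n$ the function that sends $B\in\mathcal B$ to the colour of $(j,a,B)$. There are at most $n^{|\mathcal B|}$ such functions. By the choice of $L$, there are sets $S_1,\dots,S_n\subseteq[L]$ of size $n$, and a colouring $\varphi$ of $\mathcal B$, such that $(j,a,B)$ has colour $\varphi(B)$ for all $a\in S_1\times\dots\times S_n$ and all $B\in\mathcal B$.

Some nonempty colour class of $\varphi$ consists of sets with no common element. Otherwise we could choose a common element for each class. At least $c+1$ elements of $[n]$ would not be chosen, and a member of $\mathcal B$ made of such elements would belong to no class. Hence there are sets $B_1,\dots,B_n\in\mathcal B$, not necessarily distinct, which have the same colour and satisfy $l\notin B_l$ for each $l$.

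Now define points $a^1,\dots,a^n\in S_1\times\dots\times S_n$, with superscripts modulo $n$, by asking that
$$a_i^{i+1}>a_i^{i+2}>\dots>a_i^{i+n}$$
be the elements of $S_i$ in decreasing order. Then $a_i^{l+1}<a_i^l$ whenever $i\neq l$, and in particular whenever $i\in B_l$. The elements $u_l=(j,a^l,B_l)$ all have the same colour, and
$$A_{u_lu_{l+1}}=\max_{i\in B_l}\tau^{a_i^{l+1}-a_i^l}\leq\tau^{-1}$$
for every $l$. The product of these $n$ entries is at most $\tau^{-n}<N^{-n}$, which contradicts admissibility.
\end{proof}

\section{Sharing facets between the factors}\label{sec:sharing}

We are now in a position to describe an extension of $\po\times\qo_A$ in which the inequalities used for $\po$ are also used for $\qo_A$. The following theorem is part $b)$ of Theorem B.

\begin{theorem}\label{main}
For every polytope $\po$ there is a polytope $\qo$ such that
$$\xc(\po\times\qo)\leq\xc(\qo)+3\lambda(\po).$$
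\end{theorem}

\begin{proof}
Let $c=\lambda(\po)$. Choose an extension $\pi:\ro\to\po$ and a set $X\subset\ro$, consisting of one preimage of each vertex of $\po$, such that the largest number of facets through a point of $X$ is $c$. Let $\ell_1,\dots,\ell_n$ be the facet functions of $\ro$. No point lies on all the facets, so $n>c$. As $X$ is finite, we may scale the $\ell_i$ and choose $M\geq1$ in such a way that, for all $x\in X$,
$$\ell_i(x)\in\{0\}\cup[1,\infty)\ \mbox{ for every }i,\qquad\mbox{and}\qquad\sum_{i=1}^n\ell_i(x)\leq M.$$
Let $A$ be the matrix (\ref{A}) for these $n$, $c$ and $M$, and let $\qo=\qo_A$. By Propositions~\ref{QAlower} and~\ref{chi},
\begin{equation}\label{lowerQ}
\xc(\qo)\geq4ts+3t+3n-3c.
\end{equation}
It remains to find an extension of $\po\times\qo$ with at most $4ts+3t+3n$ facets.

For $z\in\R^{\Z_3\times[n]}$ and $v=(j,a,B)\in V$, put
$$Z_v(z)=\sum_{i\in B}\tau^{a_i}z_{j,i}.$$
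Let $\mathcal S$ be the set of all $(x,z,q,y)$, with $x$ in the affine hull of $\ro$, that satisfy
\begin{align}
&z_{j,i}\geq0,\qquad z_{0,i}+z_{1,i}+z_{2,i}=\ell_i(x)&&(j\in\Z_3,\ i\in[n]),\label{S1}\\
&q_v-Z_v(z)w_4\in\R^3_{\geq0}&&(v\in V),\label{S2}\\
&y_{m,e}\geq0,\qquad\textstyle\sum_{e'\in E}y_{m,e'}=f_m(q)&&(m\in[s],\ e\in E).\label{S3}
\end{align}
These are linear equations together with $3n+3t+4ts$ linear inequalities. We shall show that $(x,z,q,y)\mapsto(\pi(x),(q,y))$ maps $\mathcal S$ onto $\po\times\qo$.

First let $(x,z,q,y)\in\mathcal S$. By (\ref{S1}) all the $\ell_i(x)$ are nonnegative, so $x\in\ro$ and $\pi(x)\in\po$. Since $Z_v(z)\geq0$, condition (\ref{S2}) implies that each $q_v$ is a nonnegative combination of $w_1,\dots,w_4$. Hence $\rho_e(q)\geq0$ for all $e$, and together with (\ref{S3}) this gives $(q,y)\in\qo$. We also have $0\leq z_{j,i}\leq\ell_i(x)$, so $\mathcal S$ is bounded.

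For the converse, let $x\in X$ and let $q$ be a vertex of $\Pi_u$, where $u=(j,a,B)$. Let $\theta\in\{0,1\}$ be as in Lemma~\ref{tolerance}. The set $B$ has $c+1$ elements and $x$ lies on at most $c$ facets, so there is a $b\in B$ with $\ell_b(x)\geq1$. For $i\in[n]$ define
$$z_{j,i}=\left\{\begin{array}{ll}\theta\tau^{-a_b}&\mbox{if }i=b,\\0&\mbox{otherwise,}\end{array}\right.\qquad z_{j+1,i}=\ell_i(x)-z_{j,i},\qquad z_{j+2,i}=0.$$
Since $\theta\tau^{-a_b}\leq1\leq\ell_b(x)$, condition (\ref{S1}) holds. Clearly $Z_u(z)=\theta$, and for $v=(j',a',B')$ we have
$$0\leq Z_v(z)\leq\left\{\begin{array}{ll}
\tau^{a'_b-a_b}&\mbox{if }j'=j;\\[2pt]
\tau^L\sum_i\ell_i(x)&\mbox{if }j'=j+1;\\[2pt]
0&\mbox{if }j'=j+2.
\end{array}\right.$$
In each case $Z_v(z)\leq A_{uv}$. By Lemma~\ref{tolerance}, condition (\ref{S2}) holds as well.

The pairs $(\pi(x),q)$ that arise from solutions of (\ref{S1}) and (\ref{S2}) form a convex set. We have just seen that this set contains every pair made of a vertex of $\po$ and a vertex of some $\Pi_u$. Thus it contains $\po\times\ko_A$. Now take any $p\in\po$ and $(q,y)\in\qo$. Then $q\in\ko_A$, so there are $x$ and $z$ with $\pi(x)=p$ that satisfy (\ref{S1}) and (\ref{S2}). Condition (\ref{S3}) is part of the definition of $\qo$. Hence $(x,z,q,y)\in\mathcal S$.

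Therefore $\xc(\po\times\qo)\leq4ts+3t+3n$, and the theorem follows from (\ref{lowerQ}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Part $a)$ follows from Theorem~\ref{main} and Lemma~\ref{simple}.

If $\po$ is simplicial, then $\po^*$ is simple, and part $a)$ gives a polytope $\qo'$ with $\xc(\po^*\times\qo')\leq\xc(\qo')+3d$. After an affine change of coordinates, $\qo'$ is full-dimensional and has the origin in its interior. By (\ref{dual}), its polar is the polytope required in part $b)$.

Finally, let $\po$ be a $p$-gon, which is both simple and simplicial. In parts $a)$ and $b)$, the extension complexity of the product falls short of $\xc(\po)+\xc(\qo)$ by at least $\xc(\po)-6$. Every extension of $\po$ has at least $p$ vertices. A polytope with $r$ facets has at most $2^r$ vertices, so $\xc(\po)\geq\log_2p$. By the upper bound theorem, a polytope with at most six facets has at most nine vertices, so $\xc(\po)\geq7$ when $p\geq10$. This proves part $c)$.
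\end{proof}

\section*{Concluding remarks}

A segment is a simplex, and so multiplying by it always raises the extension complexity by exactly $2$ (see \cite{gps,twz}). Hence $\xc([0,1]^d\times\qo)=\xc(\qo)+2d$ for every $\qo$, whereas $\lambda([0,1]^d)=d$. The best constant in Theorems A and B thus lies between $2$ and $3$, and we do not know its value.

The polytope $\qo$ that we construct is enormous. Although it can absorb almost all of the complexity of $\po$, the saving is small compared with $\xc(\qo)$. It would be interesting to know how small $\xc(\po\times\qo)$ can be when the two factors have the same extension complexity, and whether (\ref{subadd}) can be strict when $\po=\qo$ or when both factors are polygons.

\end{document}
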